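\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\h}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CB}{\mathcal B}
\newcommand{\CJ}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\qv}{\mathit{qv}}
\newcommand{\qbv}{\mathit{qbv}}
\newcommand{\qVar}{\mathit{qVar}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\qc}{\mathtt c}
\newcommand{\ifthen}[2]{\mathbf{if}\ #1\ \mathbf{then}\ #2}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\dar}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\lift}[1]{\mathrel{{#1}^{\dagger}}}
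\newcommand{\obis}{\approx_o}
\newcommand{\gbis}{\approx_g}
\newcommand{\rbc}{\approx_r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Open Bisimulation for Quantum Processes\\ without Quantifying over Super-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deng and Feng showed that open bisimilarity in qCCS coincides with reduction barbed congruence. Both relations quantify over all super-operators on the environment. We remove this quantifier from both sides. Open bisimilarity is the largest reduction-closed relation that is preserved by parallel composition and respects the ownership of qubits. On processes it is also ground bisimilarity at one fixed state, and we determine exactly which states have this property. For finite-control processes with recursion and quantum input, we prove that strong open bisimilarity is decidable and weak open bisimilarity is not.
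\end{abstract}

\section{Introduction}

A party to a quantum protocol may receive qubits in any state, possibly entangled with its own memory and with the rest of the world. A compositional equivalence has to account for all these inputs. In the calculus qCCS \cite{FDY12}, Deng and Feng \cite{DF12} achieved this by adapting Sangiorgi's open bisimulation \cite{San96}: before every step, an arbitrary trace-preserving super-operator may act on the qubits that the processes do not own. Their main theorem identifies open bisimilarity $\obis$ with reduction barbed congruence $\rbc$, the largest relation that
\begin{enumerate}[(i)]\itemsep0pt
\item relates only configurations that own the same qubits;
\item is reduction-closed;
\item is preserved by parallel composition;
\item preserves probabilistic barbs;
\item relates only configurations whose environments are in the same state;
\item is closed under super-operators on the environment.
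\end{enumerate}
Clauses (v) and (vi) are taken over from the bisimulation that $\rbc$ is meant to justify. Clause (vi) is also the obstacle to using that bisimulation, because it imposes a continuum of obligations at each step. The algorithms of \cite{FDY14,QDD20,WYL24} check \emph{ground} bisimulations, which omit it. Recent work on a scheduler-based bisimilarity keeps the clause and shows it unnecessary for a restricted class of processes \cite{CGLT26}.

We strengthen the theorem of \cite{DF12} in three ways.
\begin{enumerate}
\item \emph{The extensional equivalence.} Clauses (iv), (v) and (vi) are redundant: $\obis$ is the largest relation satisfying (i)--(iii) (Theorem~\ref{thm:ctx}). This holds for the whole language and needs no fresh channels. Clause (i) cannot be dropped, and the theorem fails if a context is applied only once.
\item \emph{The proof method.} Two configurations are open bisimilar if and only if they are ground bisimilar after one fixed super-operator has been applied once. Two processes are open bisimilar if and only if they are ground bisimilar at a single \emph{faithful} state. No other state can serve for all processes (Theorems~\ref{thm:ground} and~\ref{thm:faithful}).
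\item \emph{Decidability.} For finite-control processes, strong open bisimilarity is decidable, although infinitely many quantum states may be reachable. Weak open bisimilarity is decidable for acyclic control and undecidable in general (Theorems~\ref{thm:strong} and~\ref{thm:weak}).
\end{enumerate}
All three rest on one fact. The bisimilarity of two configurations depends on their quantum states only through a finite-dimensional vector space, and it persists when that space shrinks.

Section~\ref{sec:prelim} introduces this space and Section~\ref{sec:qccs} recalls qCCS. The characterisations of $\obis$ are proved in Section~\ref{sec:main} and the decidability results in Section~\ref{sec:dec}. Section~\ref{sec:ex} shows by examples that the remaining hypotheses are needed, and Section~\ref{sec:concl} discusses related work.

\section{Preliminaries on quantum states}\label{sec:prelim}

\subsection{Basic notation}
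Let $\qVar$ be a countably infinite set of qubit variables. For $S\subseteq\qVar$, the Hilbert space $\h_S$ has an orthonormal basis indexed by the maps $S\to\{0,1\}$ that take the value $1$ finitely often. Thus $\h=\h_{\qVar}=\h_S\otimes\h_{\overline S}$ is separable. We write $\CL(\h_S)$ for the bounded operators on $\h_S$, and $\CL_r$ for $\CL(\h_{\{r\}})$. A \emph{state} is a density operator on $\h$. A \emph{super-operator} is a completely positive, trace-nonincreasing map on trace-class operators. Operators and maps are silently extended by the identity.

For finite $S$, trace-class $\rho$ and $X\in\CL(\h_{\overline S})$, put
\[ \rho_S^X=\tr_{\overline S}(X\rho),\qquad \rho_S=\rho_S^I . \]
We use the same notation for operators on a finite set of qubits containing $S$. The trace-preserving super-operator $\CB_{r,r'}$ resets the qubits $r,r'$ to the Bell state $(\ket{00}+\ket{11})/\sqrt2$.

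\subsection{Correlation spaces}
\begin{definition}
For finite $S$, the \emph{correlation space} of $\rho$ and $\sigma$ is
\[ V_S(\rho,\sigma)=\{(\rho_S^X,\sigma_S^X)\mid X\in\CL(\h_{\overline S})\}\subseteq\CL(\h_S)\oplus\CL(\h_S). \]
For such a subspace $V$ and $r\notin S$, let $V\otimes\CL_r=\spn\{(a\otimes m,b\otimes m)\mid(a,b)\in V,\ m\in\CL_r\}$.
\end{definition}
Multiplying $\rho$ and $\sigma$ by the same nonzero scalar does not change $V_S(\rho,\sigma)$.

\begin{lemma}\label{lem:V}
Let $S$ be finite.
\begin{enumerate}[(1)]\itemsep0pt
\item There is a finite $F\subseteq\overline S$ such that the operators $X\in\CL(\h_F)$ yield all of $V_S(\rho,\sigma)$.
\item $\tr_S\rho=\tr_S\sigma$ if and only if $\tr\,a=\tr\,b$ for all $(a,b)\in V_S(\rho,\sigma)$.
\item $V_S(K\rho,K\sigma)\subseteq V_S(\rho,\sigma)$ for every super-operator $K$ on $\h_{\overline S}$.
\item If $T\supseteq S$ is finite and $K,L$ are linear maps on $\CL(\h_T)$, then
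\[ V_S(K\rho,L\sigma)=\spn\{((Ka)_S^Y,(Lb)_S^Y)\mid(a,b)\in V_T(\rho,\sigma),\ Y\in\CL(\h_{T\setminus S})\}. \]
\item $V_{S\cup\{r\}}(\rho,\sigma)\subseteq V_S(\rho,\sigma)\otimes\CL_r$ for $r\notin S$.
\item If $F$ is as in (1) and $r,r'\notin S\cup F$ are distinct, then $V_{S\cup\{r\}}(\CB_{r,r'}\rho,\CB_{r,r'}\sigma)=V_S(\rho,\sigma)\otimes\CL_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The subspaces obtained from finite sets $F$ grow with $F$, so one of them, $W$, is largest. Let $\Pi_n$ project all but the first $n$ qubits of $\overline S$ onto $\ket0$. Given $X$, let $X_n$ be the operator on those $n$ qubits with $X_n\Pi_n=\Pi_nX\Pi_n$. Then $\|X_n\|\le\|X\|$ and $X_n\to X$ strongly. Hence $(\rho_S^X,\sigma_S^X)$ is a limit of points of $W$, and lies in $W$.

(2) We have $\tr\,\rho_S^X=\tr(X\,\tr_S\rho)$.

(3) We have $(K\rho)_S^X=\rho_S^{K^*(X)}$, where $K^*$ is the dual map.

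(4) Every operator on $\h_{\overline S}$ is a finite sum of products $Y\otimes X$ with $X\in\CL(\h_{\overline T})$, and $(K\rho)_S^{Y\otimes X}=(K(\rho_T^X))_S^Y$.

(5) We have $\rho_{S\cup\{r\}}^X=\sum_{k,l}\rho_S^{\ket l\bra k\otimes X}\otimes\ket k\bra l$, and likewise for $\sigma$.

(6) Let $X$ act on $F$ and let the transpose $m^{\mathsf T}$ act on $r'$. Then $(\CB_{r,r'}\rho)_{S\cup\{r\}}^{X\otimes m^{\mathsf T}}=\frac12\rho_S^X\otimes m$, and likewise for $\sigma$. This gives $\supseteq$. The converse follows from (5) and (3).
\end{proof}

The next notion adapts one from process tomography \cite{DL03}.
\begin{definition}
A state $\rho$ is \emph{faithful} if, for every finite $T$, each operator on $\h_T$ has the form $\rho_T^X$.
\end{definition}
\begin{lemma}\label{lem:omega}
The faithful states form a dense $G_\delta$ set in the trace norm.
\end{lemma}
\begin{proof}
Enumerate $\qVar$ as $q_1,q_2,\dots$. Let $\omega_n$ be the pure state in which $q_i,q_{n+i}$ form a Bell pair for $i\le n$, the qubit $q_{2n+1}$ is $\ket1$, and all later qubits are $\ket0$. Put
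\[ \omega=\sum_{n\ge1}2^{-n}\omega_n . \]
The projector onto ``$q_{2n+1}$ is $1$ and all later qubits are $0$'' fixes $\omega_n$ and annihilates the other summands. For $T\subseteq\{q_1,\dots,q_n\}$, let $X$ be this projector times $m^{\mathsf T}$ on the partners of $T$. Then $\omega_T^X=2^{-n-|T|}m$, so $\omega$ is faithful.

For fixed $T$, the condition says that finitely many $\rho_T^{X_i}$ form a basis, so it is open. Choose the $X_i$ for $\omega$. The determinant of the corresponding operators for $(1-\varepsilon)\rho+\varepsilon\omega$ is a polynomial in $\varepsilon$ that is nonzero at $1$, hence nonzero for all small $\varepsilon>0$. So the condition is also dense, and Baire's theorem applies.
\end{proof}

\section{Quantum CCS}\label{sec:qccs}

\subsection{Processes and moves}
Processes are generated by
\[\begin{array}{rcl}
P,Q&::=&\nil\mid\tau.P\mid c?x.P\mid c!e.P\mid\qc?q.P\mid\qc!q.P\mid\CE[\tilde q].P\mid M[\tilde q;x].P\\
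&&\mid P+Q\mid P\|Q\mid P[f]\mid P\backslash L\mid\ifthen bP\mid A(\tilde q;\tilde x).
\end{array}\]
Here $c$ is a classical channel carrying reals, $\qc$ is a quantum channel, $\CE$ is a trace-preserving super-operator, and $M=\sum_i\lambda_iE_i$ is a non-degenerate projective measurement. The process $P$ \emph{owns} the finite set $\qv(P)$ of its free quantum variables. One requires $q\notin\qv(P)$ in $\qc!q.P$ and $\qv(P)\cap\qv(Q)=\emptyset$ in $P\|Q$. The body of a constant has no free variables besides its parameters.

From now on processes have no free classical variables; for open terms, apply the results to each instance. Borrowing a notation from \cite{CGLT24}, we write $\nil_{\tilde q}$ for $\ifthen{\mathtt{false}}{I[\tilde q].\nil}$, which owns $\tilde q$ and does nothing.

A \emph{configuration} is a pair $\CC=\pair{P,\rho}$ of a process and a state. We put $\qv(\CC)=\qv(P)$, $\ptr(\CC)=\tr_{\qv(P)}\rho$, $\CC\|R=\pair{P\|R,\rho}$ and $\CE(\CC)=\pair{P,\CE\rho}$. For a finite family $\bF=(K_i,P_i)_i$ of completely positive maps and processes, let
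\[ \bF(\rho)=\sum_{i:\,p_i>0}p_i\cdot\overline{\pair{P_i,K_i\rho/p_i}},\qquad p_i=\tr\,K_i\rho, \]
where the bar denotes a point distribution.

The rules of \cite[Figure~1]{DF12} never inspect the state, except to compute probabilities. We therefore present them as \emph{moves} $P\ar\alpha\bF$. The transitions of $\pair{P,\rho}$ are then $\pair{P,\rho}\ar\alpha\bF(\rho)$. The moves of the quantum operations are
\[ \CE[\tilde q].P\ar\tau(\CE,P),\qquad M[\tilde q;x].P\ar\tau\big(E_i(\cdot)E_i,\ P[\lambda_i/x]\big)_i . \]
The other prefixes have their usual early moves, labelled $\tau$, $c?v$, $c!v$, $\qc?r$ or $\qc!q$, with one branch carrying the identity map. The remaining constructors behave as in value-passing CCS. In particular, complementary actions of parallel components synchronise into $\tau$. Put $\qbv(\qc?r)=\{r\}$, and $\qbv(\alpha)=\emptyset$ for other labels.

We read the convention on bound variables in \cite{DF12} as saying that \emph{$P$ performs $\qc?r$ only when $r\notin\qv(P)$}. This does not affect $\tau$-moves. Example~\ref{ex:fresh} shows that the theorem of \cite{DF12} itself needs this reading.

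By rule induction, a move $P\ar\alpha(K_i,P_i)_i$ has the following properties. The $K_i$ act on $\qv(P)$ and their sum is trace-preserving. A visible move has one branch, with the identity map. We have $\qv(P_i)\subseteq\qv(P)\cup\qbv(\alpha)$, and $q\in\qv(P)\setminus\qv(P_i)$ if $\alpha=\qc!q$. Finally, moves commute with \emph{renamings}, that is, finite permutations of $\qVar$ applied to processes, labels and states.

\subsection{Lifting and weak transitions}
Let $\Delta=\sum_ip_i\overline{\CC_i}$ and $\Theta=\sum_jw_j\overline{\CD_j}$ be finite sums, possibly with repetitions. Then $\Delta\lift\R\Theta$ means that there is a \emph{coupling}: numbers $\gamma_{ij}\ge0$ with $\sum_j\gamma_{ij}=p_i$ and $\sum_i\gamma_{ij}=w_j$, such that $\gamma_{ij}>0$ implies $\CC_i\mathrel\R\CD_j$. This does not depend on how the sums are written.

A weak transition $\CC\dar{\hat\alpha}\Theta$ is given by a finite tree rooted at $\CC$. At each node a scheduler chooses at random whether to stop or which move to make, and the branches of positive probability are followed. The labels along each complete path form a word in $\tau^*\alpha\tau^*$, or in $\tau^*$ if $\alpha=\tau$, and $\Theta$ is the distribution of the leaves. This is the definition of \cite[Section~3]{DF12}, unfolded. We abbreviate $\dar{\hat\tau}$ to $\Longrightarrow$.

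\begin{lemma}\label{lem:tree}
Let $\pair{Q,\sigma}\dar{\hat\alpha}\Theta$ and $T=\qv(Q)\cup\qbv(\alpha)$. There is a family $\bG=(L_j,Q_j)_j$, with the $L_j$ acting on $T$, such that $\Theta=\bG(\sigma)$ and $\pair{Q,\sigma'}\dar{\hat\alpha}\bG(\sigma')$ for every state $\sigma'$ whose marginal $\sigma'_T$ has the form $\sigma_T^X$.
\end{lemma}
\begin{proof}
To each path of the tree attach the composite $L$ of its maps, multiplied by the scheduler's probabilities along it. The path has probability $\tr\,L\sigma$ and ends in the normalisation of $L\sigma$. The complete paths give $\bG$. Now run the same scheduler from $\sigma'$. This could fail only on a branch that is missing from the tree because its map satisfies $L\sigma=0$. But then $\tr\,L\sigma'=\tr\,L(\sigma_T^X)=\tr(X\,L\sigma)=0$.
\end{proof}

\subsection{Bisimulations}
A pair $(\CC,\CD)$ is \emph{compatible} if $\qv(\CC)=\qv(\CD)$ and $\ptr(\CC)=\ptr(\CD)$. It \emph{$\alpha$-matches in $\R$} if every $\CC\ar\alpha\Delta$ is answered by some $\CD\dar{\hat\alpha}\Theta$ with $\Delta\lift\R\Theta$, and every $\CD\ar\alpha\Theta$ by some $\CC\dar{\hat\alpha}\Delta$ with $\Delta\lift\R\Theta$.

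A relation $\R$ is a \emph{ground bisimulation} if its pairs are compatible and $\alpha$-match in $\R$ for all $\alpha$. The largest one is $\gbis$. \emph{Open bisimilarity} $\obis$ is the largest ground bisimulation that is closed under trace-preserving super-operators on $\h_{\overline{\qv(\CC)}}$ \cite[Proposition~5.6]{DF12}. For processes, $P\obis Q$ means that $\pair{P,\rho}\obis\pair{Q,\rho}$ for all $\rho$. \emph{Strong open bisimilarity} $\sim_o$ is defined in the same way, with single transitions $\ar\alpha$ as answers.

We use the following results of \cite{DF12}. Their proofs are unaffected by our reading of input.
\begin{itemize}\itemsep0pt
\item Lifting commutes with composition of relations (Proposition~3.8).
\item The relation $\obis$ is an equivalence (Theorem~5.9). The same argument applies to $\sim_o$.
\item If $\Delta\lift\obis\Theta$ and $\Delta\dar{\hat\alpha}\Delta'$, then $\Theta\dar{\hat\alpha}\Theta'$ for some $\Theta'$ with $\Delta'\lift\obis\Theta'$ (Corollary~5.8).
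\item Hence $\obis$ preserves the barbs ``after some $\Longrightarrow$, an output on $c$ is enabled with probability at least $p$'' (proof of Theorem~5.15).
\end{itemize}

\section{Characterising open bisimilarity}\label{sec:main}

\subsection{A proof technique}
Suppose $\qv(P)=\qv(Q)=S$. We say that $(\pair{P,\rho'},\pair{Q,\sigma'})$ is \emph{below} $(\pair{P,\rho},\pair{Q,\sigma})$ if $V_S(\rho',\sigma')\subseteq V_S(\rho,\sigma)$. For a relation $\R$ consisting of compatible pairs, let $\R^\downarrow$ contain all renamings of pairs that are below a pair of $\R$. Then $\R\subseteq\R^\downarrow=\R^{\downarrow\downarrow}$, and the pairs of $\R^\downarrow$ are compatible by Lemma~\ref{lem:V}(2).

The next lemma is the core of the paper. Passing to a smaller correlation space changes the probabilities of measurement outcomes, but it changes them by the same factor on related outcomes.

\begin{lemma}[Reweighting]\label{lem:reweight}
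Let $\R=\R^\downarrow$ consist of compatible pairs. Let $\qv(P)=\qv(Q)=S$ and $T=S\cup\qbv(\alpha)$. If $(\pair{P,\rho},\pair{Q,\sigma})$ $\alpha$-matches in $\R$ and $V_T(\rho',\sigma')\subseteq V_T(\rho,\sigma)$, then $(\pair{P,\rho'},\pair{Q,\sigma'})$ $\alpha$-matches in $\R$.
\end{lemma}
\begin{proof}
Since $(\rho'_T,\sigma'_T)\in V_T(\rho',\sigma')$, there is $X\in\CL(\h_{\overline T})$ with $\rho'_T=\rho_T^X$ and $\sigma'_T=\sigma_T^X$. By symmetry it suffices to answer a move $P\ar\alpha\bF=(K_i,P_i)_i$. The hypothesis and Lemma~\ref{lem:tree} give $\bG=(L_j,Q_j)_j$ with
\[ \bF(\rho)\lift\R\bG(\sigma)\qquad\text{and}\qquad\pair{Q,\sigma'}\dar{\hat\alpha}\bG(\sigma'). \]
Put $p_i=\tr\,K_i\rho$ and $w_j=\tr\,L_j\sigma$. The corresponding probabilities for the primed states are
\[ p_i'=\tr\,K_i\rho'=\tr(X\,K_i\rho),\qquad w_j'=\tr\,L_j\sigma'=\tr(X\,L_j\sigma). \]
In particular, $p_i=0$ implies $p'_i=0$, and $w_j=0$ implies $w'_j=0$.

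Let $\gamma$ be a coupling of $\bF(\rho)$ and $\bG(\sigma)$. If $\gamma_{ij}>0$, then $\pair{P_i,K_i\rho/p_i}$ and $\pair{Q_j,L_j\sigma/w_j}$ are compatible. So they own the same set $S'\subseteq T$, and their states agree outside $S'$. As $X$ acts outside $T$,
\[ p_i'/p_i=w_j'/w_j=:h_{ij}\ge0 . \]
Put $\gamma'_{ij}=h_{ij}\gamma_{ij}$ for these indices, and $\gamma'_{ij}=0$ otherwise. The first expression for $h_{ij}$ gives $\sum_j\gamma'_{ij}=p_i'$, and the second gives $\sum_i\gamma'_{ij}=w'_j$. If $\gamma'_{ij}>0$, then scaling by $h_{ij}$ and applying Lemma~\ref{lem:V}(4) gives
\[ V_{S'}\Big(\frac{K_i\rho'}{p'_i},\frac{L_j\sigma'}{w'_j}\Big)=V_{S'}\Big(\frac{K_i\rho'}{p_i},\frac{L_j\sigma'}{w_j}\Big)\subseteq V_{S'}\Big(\frac{K_i\rho}{p_i},\frac{L_j\sigma}{w_j}\Big). \]
So the primed successors are related by $\R^\downarrow=\R$, and $\gamma'$ witnesses $\bF(\rho')\lift\R\bG(\sigma')$.
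\end{proof}

\begin{definition}\label{def:probe}
A relation $\R$ is a \emph{probing bisimulation} if each of its pairs $(\pair{P,\rho},\pair{Q,\sigma})$ satisfies the following, where $S=\qv(P)$.
\begin{enumerate}[(P1)]\itemsep0pt
\item The pair is compatible.
\item It $\alpha$-matches in $\R^\downarrow$ for every $\alpha$ that is not a quantum input.
\item There are $r\notin S$ and states $\tilde\rho,\tilde\sigma$ with $V_{S\cup\{r\}}(\tilde\rho,\tilde\sigma)\supseteq V_S(\rho,\sigma)\otimes\CL_r$, such that $(\pair{P,\tilde\rho},\pair{Q,\tilde\sigma})$ $\qc?r$-matches in $\R^\downarrow$ for every $\qc$.
\end{enumerate}
\end{definition}
Thus inputs are tested on one pair of states, which the prover chooses.

\begin{theorem}\label{thm:probe}
If $\R$ is a probing bisimulation, then $\R^\downarrow\subseteq{\obis}$.
\end{theorem}
\begin{proof}
The pairs of $\R^\downarrow$ are compatible, and $\R^\downarrow$ is closed under trace-preserving super-operators by Lemma~\ref{lem:V}(3). It remains to check matching. Since moves commute with renamings, it suffices to consider a pair $(\pair{P,\rho'},\pair{Q,\sigma'})$ below some $(\pair{P,\rho},\pair{Q,\sigma})\in\R$. If $\alpha$ is not a quantum input, apply (P2) and Lemma~\ref{lem:reweight}.

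Let $\alpha=\qc?r_1$, so that $r_1\notin S$. Exchanging $r_1$ with the variable $r$ of (P3) fixes $P$ and $Q$, so we may assume $r=r_1$. By Lemma~\ref{lem:V}(5),
\[ V_{S\cup\{r\}}(\rho',\sigma')\subseteq V_S(\rho',\sigma')\otimes\CL_r\subseteq V_S(\rho,\sigma)\otimes\CL_r\subseteq V_{S\cup\{r\}}(\tilde\rho,\tilde\sigma), \]
and Lemma~\ref{lem:reweight} applies again.
\end{proof}

\begin{corollary}\label{cor:mono}
Every pair below an open bisimilar pair is open bisimilar.
\end{corollary}
\begin{proof}
The relation $\obis$ is a probing bisimulation. For (P3), apply the super-operator $\CB_{r,r'}$ of Lemma~\ref{lem:V}(6) to both configurations.
\end{proof}

Lemma~\ref{lem:reweight}, Theorem~\ref{thm:probe} and Corollary~\ref{cor:mono} also hold for $\sim_o$, with single transitions as answers. The proofs are the same, except that $\bG$ is a move of $Q$ and Lemma~\ref{lem:tree} is not needed.

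\subsection{Congruence}
The next statement is Proposition~5.10(1) of \cite{DF12}. The proof there handles a measurement made by the context through closure under trace-preserving super-operators. A branch of a measurement is not such a map: in the presence of entanglement it alters the reduced state of the qubits owned by the process. Corollary~\ref{cor:mono} supplies the missing step.

\begin{proposition}\label{prop:par}
If $\CC\obis\CD$ and $\qv(R)\cap\qv(\CC)=\emptyset$, then $\CC\|R\obis\CD\|R$.
\end{proposition}
\begin{proof}
Let $\R$ consist of all such pairs $(\CC\|R,\CD\|R)$. They are compatible, and $\R$ is closed under super-operators because $\obis$ is. Write $\CC=\pair{P,\rho}$ and $\CD=\pair{Q,\sigma}$, and consider a move of $P\|R$.
\begin{enumerate}
\item $R$ moves alone, to $(K_i,R_i)_i$. Then $Q\|R$ can make the same move, and $\tr\,K_i\rho=\tr\,K_i\sigma=:p_i$ by compatibility. For $p_i>0$, Lemma~\ref{lem:V}(3) and Corollary~\ref{cor:mono} give $\pair{P,K_i\rho/p_i}\obis\pair{Q,K_i\sigma/p_i}$.
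\item $P$ moves alone. The answer of $\CD$ can be performed beside $R$, since any variable it receives lies outside $\qv(R)$.
\item $P$ performs a visible $\alpha$ and $R$ performs the complementary action. The move of $R$ is available in every state. Take the answer of $\CD$ to $\alpha$, and synchronise the $\alpha$-step on each path with that move.
\end{enumerate}
In each case the resulting distributions are related by $\R^\dagger$. Moves of $Q\|R$ are symmetric.
\end{proof}

\subsection{An extensional equivalence}
\begin{definition}\label{def:ctx}
Let $\simeq$ be the largest relation on configurations such that $\CC\simeq\CD$ implies
\begin{enumerate}[(i)]\itemsep0pt
\item $\qv(\CC)=\qv(\CD)$;
\item each $\CC\Longrightarrow\Delta$ is answered by some $\CD\Longrightarrow\Theta$ with $\Delta\lift\simeq\Theta$, and symmetrically;
\item $\CC\|R\simeq\CD\|R$ for every $R$ with $\qv(R)\cap\qv(\CC)=\emptyset$.
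\end{enumerate}
\end{definition}
These conditions hold for the identity and are preserved by unions, inverses and composition. So $\simeq$ exists and is an equivalence. Adding clauses (iv)--(vi) of the introduction gives $\rbc$.

\begin{theorem}[Soundness and completeness]\label{thm:ctx}
The relations $\obis$, $\rbc$ and $\simeq$ coincide.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:par} and the facts quoted in Section~\ref{sec:qccs} give ${\obis}\subseteq{\rbc}$, and ${\rbc}\subseteq{\simeq}$ by definition. Clearly $\CC\|\nil\obis\CC$, so $\CC\|\nil\simeq\CC$, and we may cancel $\nil$ components. By Theorem~\ref{thm:probe}, it now suffices to show that $\simeq$ is a probing bisimulation.

Let $\CC=\pair{P,\rho}\simeq\CD=\pair{Q,\sigma}$ and $S=\qv(P)$. Our tests signal their progress by giving up qubits $s,s'$, which are chosen outside $S$ and distinct from the other qubits of the test. A test never sends them, so $P$ and $Q$ cannot acquire them in a reduction.

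\medskip\noindent\emph{Compatibility.} Let $\tilde r$ be a nonempty finite set of qubits outside $S$, and let $E$ be a rank-one projector on $\h_{\tilde r}$. Choose a measurement $M$ whose outcome $0$ corresponds to $E$, and put
\[ R=M[\tilde r;x].(\nil_s+\ifthen{x=0}{\tau.\nil}). \]
Then $\CC\|R$ reduces to a distribution in which $s$ has been given up with probability $\tr(E\rho)$. By (i)--(iii), $\CD\|R$ reduces to a distribution $\Gamma$ with the same property.

Give a derivative of $\CD\|R$ with state $\eta$ the value $\tr(E\eta)$ if $R$ has not yet measured, the value $1$ if it obtained $0$, and the value $0$ otherwise. Every reduction preserves the expected value, because the moves on the side of $\CD$ act outside $\tilde r$ and their branches sum to a trace-preserving map. A derivative that has given up $s$ has value $1$. Hence $\tr(E\rho)\le\tr(E\sigma)$, and equality follows by symmetry. Such projectors span all operators on finitely many qubits outside $S$. So $\ptr(\CC)=\ptr(\CD)$ by Lemma~\ref{lem:V}(1,2).

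\medskip\noindent\emph{Matching.} By symmetry we consider only transitions on the side of $P$.
\begin{enumerate}
\item $\alpha=\tau$. This is clause (ii).

\item $\CC\ar\alpha\CC'$ with $\alpha=c?v$ or $\alpha=c!v$. Take, respectively,
\[ R=\nil_s+c!v.\nil\qquad\text{or}\qquad R=c?x.(\nil_s+\ifthen{x=v}{\tau.\nil}). \]
Then $\CC\|R\Longrightarrow\CC'\|\nil$. So $\CD\|R\Longrightarrow\Gamma$, where every configuration in $\Gamma$ is equivalent to $\CC'\|\nil$ and therefore does not own $s$. The test gives up $s$ only on becoming $\nil$. Thus $\Gamma=\Theta\|\nil$, and each path of the tree contains exactly one communication with the test, in which the side of $\CD$ performs $\alpha$. Erase the steps taken by the test alone, and keep the half of the communication that belongs to $\CD$. This gives $\CD\dar\alpha\Theta$ with $\overline{\CC'}\lift\simeq\Theta$.

\item Quantum input. Choose $r,r'$ as in Lemma~\ref{lem:V}(6), and put $\tilde\rho=\CB_{r,r'}\rho$ and $\tilde\sigma=\CB_{r,r'}\sigma$. Let $\pair{P,\tilde\rho}\ar{\qc?r}\CC'$, and take
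\[ R=\CB[r,r'].(\nil_s+\qc!r.\nil). \]
Then $\CC\|R\Longrightarrow\CC'\|\nil$. As before, $\CD\|R\Longrightarrow\Theta\|\nil$ with $\overline{\CC'}\lift\simeq\Theta$. The moves that precede the first step of the test act on $S$. They commute with $\CB_{r,r'}$, which does not affect their probabilities. Apply $\CB_{r,r'}$ to the states at those nodes and erase the test. This gives $\pair{Q,\tilde\sigma}\dar{\qc?r}\Theta$, as (P3) requires.

\item $\CC\ar{\qc!q}\CC'$. Take
\[ R=\nil_{s'}+\qc?r.G_r,\qquad\text{where }G_r=\nil_{r,s}+\tau.\nil . \]
Then $\CC\|R\ar\tau\CC'\|G_q$. Every configuration in the answer of $\CD\|R$ owns $s$ but not $s'$. So it has the form $\CD'\|G_{q'}$, where $q'$ is the qubit sent on that path, and $\CD'\|G_{q'}\simeq\CC'\|G_q$.

We claim that $q'=q$. The step $\CD'\|G_{q'}\ar\tau\CD'\|\nil$ is answered by configurations $\CC''\|\nil$ with $\CC''$ a silent derivative of $\CC'$. Hence $\qv(\CD')=\qv(\CC'')\subseteq\qv(\CC')$, and so $q\notin\qv(\CD')$. But $q$ belongs to $\qv(\CC'\|G_q)=\qv(\CD')\cup\{q',s\}$, which proves the claim.

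Erasing the test now gives $\CD\dar{\qc!q}\Theta$, with $\CD'\|G_q\simeq\CC'\|G_q$ for each $\CD'$ in $\Theta$. The step $\CC'\|G_q\ar\tau\CC'\|\nil$ is answered by some $\CD'\|G_q\Longrightarrow\Theta_{\CD'}\|\nil$. So $\CD'\Longrightarrow\Theta_{\CD'}$ and $\overline{\CC'}\lift\simeq\Theta_{\CD'}$. Appending these trees to the leaves of the tree for $\Theta$ gives the required answer.\qedhere
\end{enumerate}
\end{proof}

\subsection{Ground characterisation}
Call a pair of states $(\rho,\sigma)$ \emph{saturated} if for every finite $T$ there is $r\notin T$ with $V_{T\cup\{r\}}(\rho,\sigma)=V_T(\rho,\sigma)\otimes\CL_r$.

\begin{proposition}\label{prop:sat}
If $(\rho,\sigma)$ is saturated and $\pair{P,\rho}\gbis\pair{Q,\sigma}$, then $\pair{P,\rho}\obis\pair{Q,\sigma}$.
\end{proposition}
\begin{proof}
Let $\R$ consist of the ground bisimilar pairs $(\pair{P',K\rho},\pair{Q',L\sigma})$, where $K$ and $L$ are completely positive maps on finitely many qubits. Transitions preserve this form, so $\R$ is a ground bisimulation. Given such a pair, put $S=\qv(P')$. Choose a finite $T\supseteq S$ on which $K$ and $L$ act, and choose $r\notin T$ by saturation. Lemma~\ref{lem:V}(4), applied to $S\subseteq T$ and to $S\cup\{r\}\subseteq T\cup\{r\}$, gives
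\[ V_{S\cup\{r\}}(K\rho,L\sigma)=V_S(K\rho,L\sigma)\otimes\CL_r . \]
So the pair itself witnesses (P3), and Theorem~\ref{thm:probe} applies.
\end{proof}

For finite $S$, split $\overline S$ into infinite sets $N_1$ and $N_2$. Let $\CJ_S$ be the trace-preserving super-operator that moves the contents of $\overline S$ into $N_1$ along a fixed bijection, and prepares on $N_2$ a copy of the faithful state $\omega$ of Lemma~\ref{lem:omega}.

\begin{theorem}\label{thm:ground}
Let $\qv(\CC)=\qv(\CD)=S$. Then $\CC\obis\CD$ if and only if $\CJ_S(\CC)\gbis\CJ_S(\CD)$.
\end{theorem}
\begin{proof}
The forward direction is immediate. For the converse, let $\rho,\sigma$ be the two states, and write $\CJ_S\rho=\rho^\circ\otimes\omega$ and $\CJ_S\sigma=\sigma^\circ\otimes\omega$. By Lemma~\ref{lem:V}(1), correlation spaces are spanned by the values at product operators. Since $\omega$ is faithful, for every finite $T$ we get
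\[ V_T(\CJ_S\rho,\CJ_S\sigma)=V_{T\setminus N_2}(\rho^\circ,\sigma^\circ)\otimes\CL(\h_{T\cap N_2}). \]
So the pair is saturated, as any $r\in N_2\setminus T$ shows, and Proposition~\ref{prop:sat} gives $\CJ_S(\CC)\obis\CJ_S(\CD)$. Taking $T=S$ gives $V_S(\CJ_S\rho,\CJ_S\sigma)=V_S(\rho,\sigma)$. Corollary~\ref{cor:mono} now yields $\CC\obis\CD$.
\end{proof}

\begin{theorem}\label{thm:faithful}
A state $\rho$ is faithful if and only if, for all processes $P$ and $Q$,
\[ P\obis Q\iff\pair{P,\rho}\gbis\pair{Q,\rho}. \]
In particular, two processes are open bisimilar exactly when they are ground bisimilar at every state.
\end{theorem}
\begin{proof}
Let $\rho$ be faithful. Then each $V_T(\rho,\rho)$ is the whole diagonal $\{(a,a)\mid a\in\CL(\h_T)\}$, so $(\rho,\rho)$ is saturated. If $\pair{P,\rho}\gbis\pair{Q,\rho}$, this pair is open bisimilar by Proposition~\ref{prop:sat}. Every pair $(\pair{P,\eta},\pair{Q,\eta})$ is below it, so $P\obis Q$. The reverse implication is trivial.

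Suppose that $\rho$ is not faithful. For some $T$, the operators $\rho_T^X$ form a proper subspace $W$ of $\CL(\h_T)$, and $W$ is closed under adjoints. So there is a Hermitian $A\ne0$ with $\|A\|\le1$ and $\tr(Aa)=0$ for all $a\in W$. Take orthonormal vectors $\ket{e_+},\ket{e_-}$ in $\h_T$, and define trace-preserving super-operators
\[ \CE_k(a)=\sum_\pm\tfrac12\tr\big((I\pm kA)a\big)\,\ket{e_\pm}\bra{e_\pm}\qquad(k=0,1). \]
They agree on $W$, so $\CE_0\rho=\CE_1\rho$. Hence the processes $P_k=\CE_k[T].\nil$ are ground bisimilar at $\rho$. But $\CE_0\eta\ne\CE_1\eta$ for some state $\eta$. The transition of $\pair{P_0,\eta}$ to $\pair{\nil,\CE_0\eta}$ then has no compatible answer, so $P_0\not\obis P_1$.
\end{proof}

\subsection{Modal characterisation}
The logic of \cite[Definition~5.18]{DF12} has negation, arbitrary conjunctions, diamonds $\pair\alpha\bigoplus_ip_i\cdot\phi_i$, atoms that test the environment with a projector, and a modality $\CE.\phi$ for each super-operator. Write $\CC=^0\CD$ if $\CC$ and $\CD$ satisfy the same formulae without the last modality.

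\begin{corollary}
Let $\qv(\CC)=\qv(\CD)=S$. Then $\CC\obis\CD$ if and only if $\CJ_S(\CC)=^0\CJ_S(\CD)$.
\end{corollary}
\begin{proof}
Open bisimilar configurations satisfy the same formulae \cite[Theorem~5.19]{DF12}. For the converse, by Theorem~\ref{thm:ground} it suffices to show that $=^0$ is a ground bisimulation. The atoms enforce compatibility, as in the cited proof. The $=^0$-class of any $\CC'$ is defined by a formula $\chi_{\CC'}$, namely a conjunction with one separating formula for each configuration outside the class. A configuration with a transition $\ar\alpha\Delta$ satisfies $\pair\alpha\bigoplus_{\CC'}\Delta(\CC')\cdot\chi_{\CC'}$. Any equivalent configuration satisfies this formula too, and so has a matching weak transition.
\end{proof}

\section{Decidability}\label{sec:dec}

We say that $P$ and $Q$ have \emph{finite control} if there is a finite set $U\supseteq\qv(P)\cup\qv(Q)$ of variables with the following property. When quantum inputs are drawn from $U$, only finitely many processes and moves are reachable from $P$ and $Q$, and none of these processes owns all of $U$. Visible classical inputs must then be absent or confined to a finite set of values; Theorem~\ref{thm:probe} is unaffected by such a restriction.

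An instance of our problems is this finite \emph{control graph}, with maps given by matrices of algebraic numbers. Neither the number of reachable states nor the number of qubits exchanged during a run is bounded.

\begin{theorem}\label{thm:strong}
It is decidable whether $P\sim_oQ$ for finite-control $P$ and $Q$.
\end{theorem}
\begin{proof}
\emph{Lists.} A \emph{list over $S$} is a finite sequence $z=((a_k,b_k))_k$ of pairs of positive operators on $\h_S$. It is \emph{balanced} if $\tr\,a_k=\tr\,b_k$ for all $k$. For nonzero balanced $z$, let $\rho_z$ and $\sigma_z$ be the normalisations of $\sum_ka_k\otimes\ket k\bra k$ and $\sum_kb_k\otimes\ket k\bra k$, where the $\ket k$ are distinct basis vectors of $\h_{\overline S}$. Then $V_S(\rho_z,\sigma_z)=\spn z$.

Let $P',Q'$ be in the control graph and let $z$ be a list over $S=\qv(P')$. Call $z$ \emph{good} for $(P',Q')$ if it is zero, or if $\qv(Q')=S$, $z$ is balanced and $\pair{P',\rho_z}\sim_o\pair{Q',\sigma_z}$. By Corollary~\ref{cor:mono}, goodness depends only on $\spn z$ and passes to subspaces. Put $d=2\cdot4^{|U|}$, which bounds $\dim\spn z$. Then a list is good if and only if all its $d$-term sublists, with repetitions allowed, are good. Moreover, $P\sim_oQ$ holds if and only if a list spanning the diagonal is good for $(P,Q)$.

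\medskip\noindent\emph{Successors.} For each $T\subseteq U$, fix a finite set $\mathcal Y_T$ of positive operators with algebraic entries that spans $\CL(\h_T)$. For $\alpha=\qc?r$, let $z^\alpha$ be the list of all $(a_k\otimes m,b_k\otimes m)$ with $m\in\mathcal Y_{\{r\}}$. For other labels let $z^\alpha=z$. Consider $\alpha$-moves $(K_i,P_i)_{i\in I}$ of $P'$ and $(L_j,Q_j)_{j\in J}$ of $Q'$. Put $T=S\cup\qbv(\alpha)$ and $S_i=\qv(P_i)$, and define
\begin{gather*}
p_i=\sum_{(a,b)\in z^\alpha}\tr\,K_ia,\qquad w_j=\sum_{(a,b)\in z^\alpha}\tr\,L_jb,\\
z_{ij}=\big(\,(w_j(K_ia)_{S_i}^Y,\ p_i(L_jb)_{S_i}^Y)\ :\ (a,b)\in z^\alpha,\ Y\in\mathcal Y_{T\setminus S_i}\big).
\end{gather*}
The entries of the list $z_{ij}$ are polynomials in those of $z$. If $p_iw_j=0$, then $z_{ij}$ is zero by positivity. Otherwise, by Lemma~\ref{lem:V}(4), it spans the correlation space over $S_i$ of the $i$th successor of $\pair{P',\rho_{z^\alpha}}$ and the $j$th successor of $\pair{Q',\sigma_{z^\alpha}}$.

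\medskip\noindent\emph{The algorithm.} Let $Z$ assign to each pair $(P',Q')$ a set of $d$-term lists over $\qv(P')$. Define $\Psi(Z)_{P',Q'}$ to contain the zero list and, if $\qv(P')=\qv(Q')$, every balanced $d$-term list $z$ with the following property. For each move of either process there are a move of the other with the same label and a partition of $I\sqcup J$ into blocks such that
\begin{enumerate}[(a)]\itemsep0pt
\item in each block, the sum of the $p_i$ equals the sum of the $w_j$;
\item if $i$ and $j$ lie in the same block, every $d$-term sublist of $z_{ij}$ belongs to $Z_{P_i,Q_j}$.
\end{enumerate}
Let $Z^0$ contain all $d$-term lists, and put $Z^{n+1}=\Psi(Z^n)$. Since $\Psi$ is monotone, this chain descends.

The operator $\Psi$ uses only polynomial equations, polynomial preimages, and finite unions and intersections. So each component of $Z^n$ is the intersection of the cone of lists with a computable real algebraic set, and hence also with its own Zariski closure. These closures descend, so the chain stabilises by Hilbert's basis theorem. Whether $Z^{n+1}=Z^n$ is a first-order question over the reals, and is decidable \cite{Tar51}. We can therefore compute the greatest fixed point $Z$ of $\Psi$.

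\medskip\noindent\emph{Correctness.} We show that $Z$ consists of the good $d$-term lists. Let $z\ne0$ be good. Since $V_S(\rho_{z^\alpha},\sigma_{z^\alpha})=\spn z$, we have $\pair{P',\rho_{z^\alpha}}\sim_o\pair{Q',\sigma_{z^\alpha}}$. So each $\alpha$-move of one process is answered by a move of the other that gives every $\sim_o$-class the same probability. Group the indices of positive weight by class, and put the remaining indices in singleton blocks. Then (a) holds, and $z_{ij}$ is good whenever $i$ and $j$ share a block. Thus the good lists form a post-fixed point of $\Psi$, and lie in $Z$.

Conversely, let $\R=\{(\pair{P',\rho_z},\pair{Q',\sigma_z})\mid0\ne z\in Z_{P',Q'}\}$. We check that $\R$ is a strong probing bisimulation. Its pairs are compatible because the lists are balanced. For (P3), use any $r\in U\setminus S$ and the states $\rho_{z^\alpha},\sigma_{z^\alpha}$. Given two moves and a partition as above, couple $i$ and $j$ within a block of weight $t>0$ by $p_iw_j/t$, and normalise. When $p_iw_j>0$, the space $\spn z_{ij}$ is spanned by a nonzero $d$-term sublist, which lies in $Z_{P_i,Q_j}$ by (b). So the two successors are related by $\R^\downarrow$. By Theorem~\ref{thm:probe}, all lists in $Z$ are good.
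\end{proof}

The proof works because strong matching is expressed by equations. A weak answer may be a convex combination of moves, which lets bisimilarity express inequalities.

\begin{theorem}\label{thm:weak}
For finite-control $P$ and $Q$, the question whether $P\obis Q$ is
\begin{enumerate}[(1)]\itemsep0pt
\item decidable if the control graph is acyclic;
\item undecidable in general, even without quantum communication.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Define good lists as above, with $\obis$ in place of $\sim_o$. Let $\qv(P')=\qv(Q')$. A nonzero balanced $z$ is good for $(P',Q')$ if and only if $(\pair{P',\rho_{z^\alpha}},\pair{Q',\sigma_{z^\alpha}})$ $\alpha$-matches in $\obis$ for each label $\alpha$ of the graph. Necessity follows from Corollary~\ref{cor:mono}. For sufficiency, adding the pair for $z$ to $\obis$ gives a probing bisimulation.

We construct a first-order formula over the reals that defines the good $d$-term lists, by induction on the sum of the heights of $P'$ and $Q'$. The graph has finitely many paths. So an answer is described by finitely many real parameters: for each path, the probabilities of stopping and of taking each next move. The resulting family of maps is polynomial in these parameters, and we require paths with the wrong labels to have probability zero. Matching then asks for a coupling supported on the indices $(i,j)$ for which $z_{ij}$ is good. The challenger's height decreases and the responder's does not increase, so this last condition is definable by induction. Now apply \cite{Tar51}.

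(2) A probabilistic automaton consists of rational stochastic matrices $(M_a)_{a\in\Sigma}$, an initial state and a set $\mathit{Acc}$ of accepting states. It is undecidable whether some word $u$ has acceptance probability $p(u)>1/2$ \cite{Paz71,GO10}. Encode the states of the automaton as the basis vectors of a register $\tilde q$, padding if necessary, and put
\[ \CE_a(\eta)=\sum_{k,l}M_a(k,l)\,\bra k\eta\ket k\;\ket l\bra l . \]
Let $s$ be a further qubit. Let $\mathit{Init}$ reset $\tilde q$ to the initial state and $s$ to $(\ket0+\ket1)/\sqrt2$. With $M$ the measurement in the computational basis, and omitting the parameters $\tilde q,s$ of constants, define
\[\begin{array}{ll}
N=\nil_{\tilde q,s}, & Y(b)=N+\ifthen b{\mathit{yes}!0.N},\\[2pt]
B=\tau.N+M[s;x].Y(x=0), & B'=B+M[\tilde q;x].Y(x\in\mathit{Acc}),\\[2pt]
A=\mathit{end}!0.B+\sum_aa!0.\CE_a[\tilde q].A,\qquad & A'=\mathit{end}!0.B'+\sum_aa!0.\CE_a[\tilde q].A',\\[2pt]
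P=\mathit{Init}[\tilde q,s].A, & Q=\mathit{Init}[\tilde q,s].A'.
\end{array}\]
All derivatives own exactly $\tilde q,s$. After $\mathit{Init}$ these qubits are uncorrelated with the environment, whose state never changes. Call a configuration \emph{accepting} if its process is $Y(b)$ with $b$ true, and \emph{dead} if it has no moves.

Suppose that $p(u)\le1/2$ for all $u$, and fix an initial state. Relate the corresponding derivatives of $P$ and $Q$, any two accepting derivatives, and any two dead ones. After the word $u$, the extra move of $B'$ is answered by letting $B$ measure $s$ with probability $2p(u)$ and take its $\tau$-step otherwise. So this relation is a ground bisimulation. There are no quantum inputs, so it is a probing bisimulation, and $P\obis Q$.

Suppose instead that $p(u)>1/2$ for some $u$. After performing $u$ and $\mathit{end}$, the process $Q$ can reach accepting configurations with probability $p(u)$. After the same actions, $P$ reaches them with probability at most $1/2$. Every other configuration that $P$ can then be in is able to become dead silently, so it is not bisimilar to an accepting one. Hence $P\not\obis Q$.
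\end{proof}

\section{Examples}\label{sec:ex}

The first two examples show that Definition~\ref{def:ctx} cannot be weakened in the two remaining natural ways, even if barbs are restored.

\begin{example}[Ownership is needed]
Drop clause (i), and let contexts avoid the qubits of both configurations. Then $\pair{\nil_q,\rho}$ and $\pair{\nil,\rho}$ have the same reductions and barbs in all contexts. They are not open bisimilar.
\end{example}

\begin{example}[One context is not enough]
In the style of Milner and Sangiorgi \cite{MS92}, one might apply a context once and then compare reductions only. Call two configurations \emph{barbed bisimilar} if they are related by a relation that satisfies all of (i)--(vi) except (iii). Define
\[ I_0=\nil,\quad I_{n+1}=\qc?q.I_n,\quad I_\infty=\qc?q.I_\infty,\quad G_n=\tau.G_{n+1}+\tau.I_n,\quad Q=G_0+\tau.I_\infty . \]
Then $G_0\not\obis Q$. Indeed, every derivative of $G_0$ can go on to a process that refuses input, whereas $I_\infty$ cannot. So the step from $Q$ to $I_\infty$ has no answer.

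Nevertheless, $\pair{G_0\|R,\rho}$ and $\pair{Q\|R,\rho}$ are barbed bisimilar for all $R$ and $\rho$. Take the identity, the pairs $(G_0\|R,Q\|R)$, and the pairs $(I_n\|R,I_\infty\|R)$ with $n\ge|\qv(R)|$, always with equal states on the two sides. The extra step of $Q$ is answered by moving to $I_n$ with $n=|\qv(R)|$. A silent step of $R$ does not increase $|\qv(R)|$. A communication requires $|\qv(R)|\ge1$, and lowers $|\qv(R)|$ by at least one while lowering $n$ by one. All barbs come from $R$. So this relation satisfies the required clauses.

The failure arises because a qCCS context has only finitely many qubits to send. Compare the asynchronous calculi of \cite{FG05}, where the two styles of definition are shown to agree.
\end{example}

\begin{example}[The convention on inputs]\label{ex:fresh}
Let $Q=\qc?q.(\nil_r+\tau.\nil)$ and $P=Q+\qc?q.\nil$. Both own $r$. With our convention $P\obis Q$, so $\pair{P,\rho}\rbc\pair{Q,\rho}$. If the side condition on inputs is imposed only at the prefix, then $P$ can perform $\qc?r$ through its second summand, while $Q$ cannot perform it at all. Reductions and barbs are unchanged, so $\rbc$ would then not be contained in $\obis$.
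\end{example}

\section{Conclusion and related work}\label{sec:concl}

The quantification over super-operators is needed neither to justify open bisimilarity nor to establish it. Reductions and ownership determine the equivalence, and one faithful state tests it. For finite control, the strong version is decidable and the weak version is not.

The closest work is that of Deng and Feng \cite{DF12}, whose equivalences and testing strategy we have followed. Feng, Deng and Ying \cite{FDY14} gave a symbolic characterisation of strong open bisimilarity and an algorithm for its ground version. Further algorithms for ground relations are due to Qin, Deng and Du \cite{QDD20} and to Wu, Yang and Long \cite{WYL24}. Theorem~\ref{thm:faithful} identifies the states at which a weak ground check proves equivalence for all inputs.

Feng and Ying \cite{FY15} decide a distribution-based bisimilarity for recursion-free configurations, after rewriting them to remove quantum input. This is the nearest precedent for Theorem~\ref{thm:weak}(1), which keeps the inputs and covers all initial states. Ceragioli, Di Lavore, Lomurno and Tedeschi \cite{CDLT25} characterise bisimilarity for all initial states in transition systems weighted by quantum effects, which model destructive measurements.

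Ceragioli, Gadducci, Lomurno and Tedeschi \cite{CGLT24,CGLT26} argue that state-based bisimilarities such as $\obis$ give nondeterministic observers unphysical powers, and they develop equivalences with constrained schedulers. In \cite{CGLT26} they show that closure under super-operators cannot in general be omitted from their labelled bisimilarity, and they prove decidability for a class of processes where it can. This is consistent with Theorem~\ref{thm:ground}, which replaces the closure by one well-chosen application. Our results concern $\obis$ and $\sim_o$ only, and we do not claim them for the scheduler-based relations.

Several of our tools are classical. Testing a channel on half of a Bell pair goes back to Choi \cite{Cho75}, and faithful states to D'Ariano and Lo Presti \cite{DL03}. Lemma~\ref{lem:reweight}, which resembles a Doob transform, is what carries these linear ideas over to nondeterministic branching behaviour. Reduction-based equivalences without chosen barbs were proposed by Honda and Yoshida \cite{HY95}. The termination argument in Theorem~\ref{thm:strong} is the Hilbert method, used for example for polynomial automata in \cite{BDSW17}. Our argument gives no complexity bound, and we leave the complexity of $\sim_o$ open.

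\end{document}
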